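\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Pol}{Pol}

\title{Undecidable Grothendieck topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

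\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm decides whether a morphism to the affine plane over $\Q$ has sections locally for the fppf topology. More generally, in the lattice of quotients of the theory of commutative rings, every theory between that of rings whose elements are all squares and that of the qfh topos is undecidable, whereas the theories of the \'etale topos and of the $h$-topos are decidable. Next, we prove that the fppf theory remains undecidable in each positive characteristic. As applications, Hilbert's tenth problem for integral algebraic functions of two variables, the computation of superheight and the existence of a complete curve in a quasi-projective variety are all algorithmically unsolvable.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper solves the decision problem for the theories classified by the flat toposes of algebraic geometry.

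Our starting point is Caramello's duality theorem \cite{Lat}, under which the quotients of a geometric theory correspond to Grothendieck topologies and the provable sequents to covering sieves. In \cite{CL} this is developed into a method for attacking problems of provability by computing with sieves, and it is natural to ask when the method yields an algorithm. The basic test case is the theory of commutative rings. Here the topologies are those of algebraic geometry, and a sequent is provable precisely when a system of polynomial equations with parameters can be solved locally on the space of parameters.

For the Zariski and Nisnevich topologies this question is entangled with the arithmetic of the residue fields. From the \'etale topology onwards the residue fields are separably closed, and one may hope for a positive answer. There is indeed an algorithm for the \'etale topology and one for the $h$-topology, for essentially classical reasons. The topologies in between are less well understood. In particular, the fppf topology is the one missing from Gabber and Kelly's description of points \cite{GK}; its theory has been studied in \cite{Wr}, \cite{Sch} and \cite{Bl}, and its coverings in \cite{AF}.

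Our main result, proved in section \ref{main}, is that \emph{every} theory between that of rings whose elements are all squares and that of the qfh topos is undecidable. This interval contains the syntomic, fppf, finite and qfh theories, as well as Wraith's theory of algebraically closed local rings. As far as we know, the decision problem had not been answered for any of them. To each polynomial $f$ with integer coefficients we attach a system of equations with two parameters $x,y$. If $f$ has an integer zero, the system can be solved by extracting square roots; otherwise it has no solution in any two-dimensional Noetherian local $\Q$-algebra having $x,y$ as a system of parameters.

The main ingredient is a Diophantine definition of the integers which is insensitive to finite extensions; it is constructed in section \ref{definition}. Section \ref{decidable} treats the decidable theories, and shows that over $\Q$ two parameters are needed for undecidability. In section \ref{charp} we prove, by a different method, that the fppf theory is undecidable in each positive characteristic. The final section contains applications to commutative algebra and algebraic geometry.

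\section{Preliminary facts}

In this section we fix our notation and state the known results on which the main theorem depends. Rings are commutative with unit. If $D$ is a domain, $D^{+}$ denotes its integral closure in an algebraic closure of its fraction field. The residue class of an element $r$ of a local ring is written $\bar r$.

\subsection{Quotients of the theory of rings}

Let $\T$ be the theory of commutative rings. Its quotients are ordered by provability of axioms. By the duality theorem (Theorem 3.6 \cite{Lat}), they correspond, up to syntactic equivalence, to the Grothendieck topologies on the category of affine schemes of finite type over $\Z$.

We call a formula \emph{Diophantine} if it is an existentially quantified finite conjunction of equations. If $b_1,\dots,b_n$ are elements of a finitely generated ring $B$, the statement `there is a homomorphism from $B$ sending each $b_i$ to $x_i$' is expressed by a Diophantine formula. So is membership in the ideal generated by finitely many given elements.

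We say that a morphism $Y\to X$ is a \emph{covering} for a topology if it generates a covering sieve, that is, if it has sections locally. Thus an fppf covering need not itself be flat. Let $\phi$ be a finite conjunction of equations presenting a ring $D$, and let $\psi$ be a Diophantine formula whose equations present the $D$-algebra $B$. Then $\phi\vdash_{\vec x}\psi$ is provable in a quotient of $\T$ if and only if $\Spec B\to\Spec D$ is a covering for the corresponding topology. For a coherent quotient, this is also equivalent to the validity of the sequent in all the set-based models (Corollary D1.5.10 \cite{El}).

\begin{definition}
A quotient of $\T$ is \emph{decidable} if the set of coherent sequents provable in it is recursive.
\end{definition}

We shall consider the following quotients.
\begin{itemize}
\item $\T_{\rm sq}$ has the single additional axiom $\top\vdash_{u}(\exists v)(v^2=u)$.
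\item $\T_{\et}$, $\T_{\rm syn}$ and $\T_{\rm fppf}$ correspond to the \'etale, syntomic and fppf topologies.
\item $\T_{\rm W}$ is the theory of local rings in which every monic polynomial of positive degree has a root. Wraith \cite{Wr} proposed it as an axiomatization of the fppf topos; nothing below depends on whether it is one.
\item $\T_{\rm qfh}$ is the join of $\T_{\rm W}$ and the theory of integral domains.
\item $\T_{h}$ is the theory of valuation rings with algebraically closed fraction field.
\end{itemize}
The models of the last two theories are the points of the qfh topos and of the $h$-topos \cite{GK}. The models of $\T_{\rm W}$ are strictly henselian (Tag 0DCK \cite{St}). We have $\T_{\rm sq}\leq\T_{\rm W}$ and
\[
\T_{\et}\leq\T_{\rm W}\leq\T_{\rm syn}\leq\T_{\rm fppf}\leq\T_{\rm qfh}\leq\T_{h}.
\]

We shall use the existence of quasi-sections (17.16.2 and 18.5.11 \cite{EGA}) in the following form: if $\Spec B\to\Spec D$ is an fppf covering and $A$ is a complete Noetherian local $D$-algebra, then $B$ has a $D$-homomorphism to some finite flat local $A$-algebra.

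\subsection{Two-dimensional local rings}\label{surfaces}

Let $C$ be a complete normal local domain of dimension two, with maximal ideal $\m$ and punctured spectrum $U$, and let $\mathfrak a$ be an $\m$-primary ideal. There is a proper birational morphism $\tilde X\to\Spec C$, with $\tilde X$ regular, which factors through the blow-up of $\mathfrak a$ and is an isomorphism over $U$ \cite{Li2}. We call the components of its closed fibre the \emph{exceptional curves}. We shall need two properties:
\begin{enumerate}
\item[(a)] the restriction $H^1(\tilde X,\OO)\to H^1(U,\OO)$ is injective, because $H^1$ of $\OO$ with supports in the closed fibre vanishes (Theorem 2.4 \cite{Li2});
\item[(b)] the intersection matrix of the exceptional curves is negative definite (Lemma 14.1 \cite{Li1}).
\end{enumerate}
By (b), a line bundle on $\tilde X$ which is trivial on $U$ and has degree zero on every exceptional curve is trivial. Indeed, it is the bundle of a divisor supported on the closed fibre, and this divisor has self-intersection zero.

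\subsection{Extending affine morphisms}

\begin{lemma}\label{extend}
Let $D$ be a Noetherian ring, $S$ an open subscheme of $\Spec D$ and $W\to S$ an affine morphism of finite type. Then there is a finitely generated $D$-subalgebra $B$ of $\Gamma(W,\OO)$ such that $W$ is the inverse image of $S$ in $\Spec B$.
\end{lemma}

\begin{proof}
Cover $S$ by finitely many principal open sets $\Spec D[1/g_i]$. Since $W$ is quasi-compact and separated, $\Gamma(W,\OO)[1/g_i]$ is the coordinate ring of the inverse image of the $i$-th one, so it is finitely generated over $D[1/g_i]$. Let $B$ be generated by the numerators of finite sets of generators of these algebras.
\end{proof}

\section{A Diophantine definition of the integers}\label{definition}

In this section we construct a formula $\Int(x,y,r)$ which holds for every integer $r$ as soon as square roots are available, and which in a two-dimensional local ring with parameters $x,y$ forces $\bar r$ to be an integer.

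Let $\Lambda=\Z[1/46]$, and let $E\subset\PP^2_\Lambda$ be the elliptic curve
\[
Y^2Z=X^3-XZ^2+Z^3,
\]
with origin $O$. Its $j$-invariant $-6912/23$ is not an integer, so its endomorphism ring over any field of characteristic zero is $\Z$. The double of the point $(0,1)$ has abscissa $1/4$, so $E(\Q)$ has positive rank by the Nagell--Lutz theorem. By Mordell's theorem we can choose a point $P_0\in E(\Q)=E(\Lambda)$ which is part of a basis of $E(\Q)$ modulo torsion.

We fix a generator $\eta$ of the free $\Lambda$-module $H^1(E,\OO)$, and for a point $Q$ of $E$ we put $L_Q=\OO(Q-O)$. Since $E$ is regular and its closed fibres over $\Lambda$ are irreducible principal divisors, $\Pic(E)=\Pic(E_\Q)$. Hence, for every $n\in\Z$, the usual formulae hold over $\Lambda$:
\begin{equation}\label{mult}
[n]^*\eta=n\eta,\qquad [n]^*L_{P_0}\cong L_{nP_0},\qquad [n]^*\OO(O)\cong\OO(n^2O).
\end{equation}

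\subsection{Correspondences on $E$}

The following lemma is a converse to the first two formulae, valid on an arbitrary curve.

\begin{lemma}\label{curve}
Let $K$ be an algebraically closed field of characteristic zero, $\Gamma$ a smooth connected projective curve over $K$, and $e_0,e_1:\Gamma\to E_K$ morphisms which are not both constant. Let $r\in K$ and $Q\in E(K)$ satisfy
\[
e_1^*\eta=r\,e_0^*\eta\ \text{ in }H^1(\Gamma,\OO),\qquad e_1^*L_{P_0}\cong e_0^*L_Q .
\]
Then $e_0$ is not constant, and there are integers $u$ and $v\neq0$ such that $r=u/v$ and $vQ-uP_0$ is a torsion point.
\end{lemma}

\begin{proof}
Identify $E_K$ with $\Pic^0(E_K)$ via $Q\mapsto L_Q$. Pullback along $e_i$ is a homomorphism $\alpha_i:E_K\to\Pic^0(\Gamma)$, whose differential sends $\eta$ to $e_i^*\eta$. If $e_i$ is constant, then $\alpha_i=0$. Otherwise, the composite of $\alpha_i$ with the norm is multiplication by $\deg e_i$, so $\alpha_i$ has finite kernel and $e_i^*\eta\neq0$. The first hypothesis therefore shows that $e_0$ is not constant.

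Consider the homomorphism
\[
\beta:E_K\times E_K\to\Pic^0(\Gamma),\qquad (Q_0,Q_1)\mapsto\alpha_0(Q_0)+\alpha_1(Q_1).
\]
The kernel of its differential is the line spanned by $(-r\eta,\eta)$. In characteristic zero $\ker\beta$ is smooth, so its identity component is an elliptic curve with this tangent line. That curve is isogenous to $E_K$, whose endomorphism ring is $\Z$; so it is the image of $([-u],[v])$ for some integers $u,v$, not both zero. Comparing tangent lines gives $v\neq0$ and $r=u/v$. Moreover $v\alpha_1=u\alpha_0$.

The second hypothesis says that $\alpha_1(P_0)=\alpha_0(Q)$. Hence $\alpha_0(vQ-uP_0)=0$, and we conclude because $\ker\alpha_0$ is finite.
\end{proof}

\subsection{The formula $\Theta$}\label{theta}

Let $F$ be the affine $\Lambda$-scheme with coordinates $r,q_1,\dots,q_6$ defined by
\[
q_2^2q_3=q_1^3-q_1q_3^2+q_3^3,\qquad q_1q_4+q_2q_5+q_3q_6=1,
\]
and let $Q:F\to E$ be the morphism $(q_1:q_2:q_3)$. Write $e_0,e_1$ for the last two projections of $F\times E\times E$, and let $\mathcal P=\OO(\text{diagonal}-E\times O)$, a line bundle on $E\times E$ whose restriction to $\{Q\}\times E$ is $L_Q$. On $F\times E\times E$ we have the class and the line bundle
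\[
\theta=e_1^*\eta-r\,e_0^*\eta\in H^1(\OO),\qquad
\mathcal M=(P_0,e_1)^*\mathcal P\otimes(Q,e_0)^*\mathcal P^{-1}.
\]
Let
\[
V\longrightarrow F\times E\times E
\]
be the fibre product of a $\mathbb G_a$-torsor with class $\theta$ and the $\mathbb G_m$-torsor of trivializations of $\mathcal M$. This is an affine morphism of finite type. A morphism to $F\times E\times E$ lifts to $V$ if and only if the pullbacks of $\theta$ and of $\mathcal M$ along it are trivial.

Embed $E\times E$ in $\PP^8_\Lambda$ by the Segre map, and let $\xi=(\xi_0,\dots,\xi_8)$ be the coordinates of $\A^9$. The scheme
\[
W=V\times_{\PP^8}(\A^9\setminus0)
\]
is affine and of finite type over $F\times(\A^9\setminus0)$. Lemma \ref{extend} gives a finitely generated $\OO(F)[\xi]$-algebra $B\subseteq\Gamma(W,\OO)$ such that $W$ is the locus $\xi\neq0$ in $\Spec B$. We fix one, once and for all.

\begin{definition}
$\Theta(x,y,r,\vec q\,)$ is the Diophantine formula which asserts the existence of a homomorphism from $B$, with the given values on $r$ and $\vec q$, such that the images of the $\xi_i$ satisfy
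\begin{equation}\label{ideals}
\xi_0^4,\dots,\xi_8^4\in(x,y),\qquad x^3,y^3\in(\xi_0,\dots,\xi_8).
\end{equation}
\end{definition}

\subsection{Solutions by square roots}

Consider the graded ring
\[
R=\bigoplus_{d\geq0}H^0(E,\OO(dO))=\Lambda[a,b,c]/(c^2-b^3+a^4b-a^6),
\]
where $a,b,c$ have degrees $1,2,3$. The sections $a$ and $b$ have no common zero on $E$. Note that $R$ is the ring of global functions on the $\mathbb G_m$-torsor $\hat E\to E$ of trivializations of $\OO(O)$.

The next lemma is the reason why the fixed exponents in (\ref{ideals}) suffice for all integers at once.

\begin{lemma}\label{regularity}
Let $d\geq1$. If finitely many elements of $R_d$ have no common zero on $E$, then the ideal that they generate contains $R_{l}$ for all $l>2d$.
\end{lemma}

\begin{proof}
The modules $R_l$, $l\geq1$, are finite free over $\Lambda$ and their formation commutes with base change. So we may check the required surjectivity over algebraically closed fields. There, two general linear combinations of our sections have no common zero, and give an exact sequence
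\[
0\to\OO((l-2d)O)\to\OO((l-d)O)^{2}\to\OO(lO)\to0 .
\]
The first term has no $H^1$ when $l>2d$.
\end{proof}

\begin{proposition}\label{yes}
Let $n\in\Z$. There is $\vec q\in\Z^6$ such that $\Theta(x,y,n,\vec q\,)$ holds for all elements $x,y$ of every $\Lambda$-algebra $A$ which is a model of $\T_{\rm sq}$.
\end{proposition}

\begin{proof}
Let $q_1,q_2,q_3$ be coprime integer coordinates of $nP_0$, and $q_4,q_5,q_6$ B\'ezout coefficients for them. By (\ref{mult}), the pullbacks of $\theta$ and $\mathcal M$ along
\[
\bigl((n,\vec q\,),\,\mathrm{id},\,[n]\bigr):E\to F\times E\times E
\]
are trivial, so this morphism lifts to $V$. Again by (\ref{mult}), the pullback of $\OO_{\PP^8}(1)$ is $\OO(dO)$ with $d=3(1+n^2)$. The homogeneous coordinates thus give elements $\xi_i\in R_d$ with no common zero. Together with the lift, they define a morphism $\hat E\to W$, and hence a homomorphism $B\to R$.

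Let $m$ be the power of $2$ such that $d\leq 2m<2d$. The elements $a^{2m}$ and $b^m$ of $R_{2m}$ have no common zero. Since $4d>4m$ and $6m>2d$, Lemma \ref{regularity} shows that (\ref{ideals}) holds for $x=a^{2m}$ and $y=b^m$. So $\Theta(a^{2m},b^m,n,\vec q\,)$ holds in $R$.

Given $x,y\in A$, repeated extraction of square roots produces $a,b,c\in A$ with $a^{2m}=x$, $b^m=y$ and $c^2=b^3-a^4b+a^6$. These define a homomorphism $R\to A$, and homomorphisms preserve Diophantine formulae.
\end{proof}

\subsection{Solutions in two-dimensional local rings}

\begin{proposition}\label{no}
Let $C$ be a two-dimensional Noetherian local $\Q$-algebra with system of parameters $x,y$, and suppose that $\Theta(x,y,r,\vec q\,)$ holds in $C$. Put $\bar Q=(\bar q_1:\bar q_2:\bar q_3)$. Then there are integers $u$ and $v\neq0$ such that $\bar r=u/v$ and $v\bar Q-uP_0$ is a torsion point.
\end{proposition}

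\begin{proof}
We may replace $C$ by the normalization of a two-dimensional component of its completion. Let $\m$, $\kappa$ and $U$ be the maximal ideal, the residue field and the punctured spectrum of $C$. By (\ref{ideals}), the ideal $\mathfrak a=(\xi_0,\dots,\xi_8)$ of $C$ is proper and $\m$-primary. So the given homomorphism $B\to C$ yields a morphism $U\to W\to V$, whose composite with the projection to $\PP^8$ has homogeneous coordinates $\xi$.

Choose $\tilde X$ as in section \ref{surfaces}. The blow-up of $\mathfrak a$ is a closed subscheme of $\PP^8_C$, so $U\to E\times E$ extends to a morphism $(e_0,e_1):\tilde X\to E\times E$. The closed fibre of the blow-up is a curve in $\PP^8_\kappa$, because $\mathfrak a$ is $\m$-primary and $\dim C=2$. Hence $(e_0,e_1)$ is non-constant on some exceptional curve $\Gamma_0$.

Combining $(e_0,e_1)$ with the point $(r,\vec q\,)\in F(C)$, we pull back $\theta$ and $\mathcal M$ to $\tilde X$. Both become trivial on $U$, since $U$ maps to $V$. By (a), $\theta$ vanishes on $\tilde X$. On each exceptional curve $Q$ is constant, so that $\mathcal M$ restricts to $e_1^*L_{P_0}\otimes e_0^*L_{\bar Q}^{-1}$, which has degree zero. By (b), $\mathcal M$ is trivial on $\tilde X$.

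Let $K$ be an algebraic closure of $\kappa$, and $\Gamma$ the normalization of an irreducible component of $\Gamma_0\times_\kappa K$. The triviality of $\theta$ and $\mathcal M$ on $\Gamma$ gives exactly the hypotheses of Lemma \ref{curve} for $\bar r$ and $\bar Q$.
\end{proof}

So $\Theta$ recognizes rational numbers. To recognize integers, we apply it also to the coordinates of $Q$.

\begin{definition}
$\Int(x,y,r)$ is the Diophantine formula
\[
(\exists\vec q\,)\Bigl(\Theta(x,y,r,\vec q\,)\wedge\bigwedge_{i=1}^{3}(\exists\vec q\,')\,\Theta(x,y,q_i,\vec q\,')\Bigr).
\]
\end{definition}

\begin{theorem}\label{int}
\textup{(i)} If a $\Lambda$-algebra $A$ is a model of $\T_{\rm sq}$, then $\Int(x,y,n)$ holds for all $x,y\in A$ and $n\in\Z$.

\textup{(ii)} If $C$ is a two-dimensional Noetherian local $\Q$-algebra with system of parameters $x,y$, and $\Int(x,y,r)$ holds in $C$, then $\bar r\in\Z$.
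\end{theorem}

\begin{proof}
(i) Apply Proposition \ref{yes} to $n$, and then to the integers $q_1,q_2,q_3$ which it provides.

(ii) By Proposition \ref{no}, $\bar q_1,\bar q_2,\bar q_3$ are rational, so $\bar Q\in E(\Q)$. By the same proposition, $\bar r=u/v$ with $v\bar Q=uP_0$ modulo torsion. Since $P_0$ is part of a basis of $E(\Q)$ modulo torsion, $v$ divides $u$.
\end{proof}

\begin{remark}
Let us indicate the origin of the ideas used above. Representing integers by endomorphisms of an elliptic curve, and reading them off from the action on a tangent space, is due to Denef \cite{De1}. His argument works in a fixed function field, whereas we must allow all finite extensions; this is why we impose conditions on cohomology classes. Elliptic curves of positive rank are a familiar tool for producing models of the integers (cf.\ \cite{Po}). The relation between affine torsors over a projective curve, the complete curves which they contain and solvability in finite extensions is central to Brenner's work on superheight and plus closure \cite{Br1}, \cite{Br2}.
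\end{remark}

\section{The undecidability theorem}\label{main}

We can now prove our main result. For $f\in\Z[r_1,\dots,r_s]$, let $\psi_f(x,y)$ be the Diophantine formula
\[
(\exists r_1)\cdots(\exists r_s)\Bigl(f(r_1,\dots,r_s)=0\wedge\bigwedge_{i=1}^{s}\Int(x,y,r_i)\Bigr),
\]
and let $\sigma_f$ be the sequent $(46\,w=1)\vdash_{w,x,y}\psi_f(x,y)$. Since $\Int$ is one fixed formula, $\sigma_f$ is computable from $f$.

\begin{theorem}\label{equiv}
The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $f$ has a zero in $\Z^s$;
\item[\textup{(ii)}] $\sigma_f$ is provable in $\T_{\rm sq}$;
\item[\textup{(iii)}] $\sigma_f$ is provable in $\T_{\rm qfh}$;
\item[\textup{(iv)}] $\psi_f(x,y)$ holds in $\C[[x,y]]^{+}$;
\item[\textup{(v)}] $\psi_f(x,y)$ holds in some two-dimensional Noetherian local $\Q$-algebra, for some system of parameters $x,y$.
\end{enumerate}
\end{theorem}

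\begin{proof}
If (i) holds, then $\sigma_f$ is valid in all the models of $\T_{\rm sq}$ by Theorem \ref{int}(i), and (ii) follows by completeness. Next, (ii) implies (iii) because $\T_{\rm sq}\leq\T_{\rm qfh}$. The ring $\C[[x,y]]^{+}$ is local, $\C[[x,y]]$ being henselian, so it is a model of $\T_{\rm qfh}$; hence (iii) implies (iv). Under (iv), the finitely many witnesses of $\psi_f$ lie in a finite $\C[[x,y]]$-subalgebra, which is a ring as in (v). Finally, under (v), Theorem \ref{int}(ii) shows that the residues of the $r_i$ are integers, and they form a zero of $f$.
\end{proof}

Recall the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}: every recursively enumerable subset of $\Z$ is of the form $\{n\mid(\exists\vec r\in\Z^s)\,f(n,\vec r\,)=0\}$. In particular, condition (i) is undecidable.

\begin{theorem}\label{undec}
Let $\T'$ be a quotient of $\T$ such that $\T_{\rm sq}\leq\T'$ and $\C[[x,y]]^{+}$ is a model of $\T'$. Then the halting problem is many-one reducible to the provability of coherent sequents in $\T'$. In particular:
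\begin{enumerate}
\item[\textup{(i)}] every theory in the interval $[\T_{\rm sq},\T_{\rm qfh}]$ is undecidable, and this includes $\T_{\rm W}$, $\T_{\rm syn}$, $\T_{\rm fppf}$ and $\T_{\rm qfh}$;
\item[\textup{(ii)}] for each of the syntomic, fppf, finite and qfh topologies, no algorithm decides whether an affine morphism of finite type $Y\to\A^2_\Q$ is a covering.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f$ has an integer zero, then $\sigma_f$ is provable in $\T_{\rm sq}$ and hence in $\T'$. If $\sigma_f$ is provable in $\T'$, then it holds in $\C[[x,y]]^{+}$, so $f$ has an integer zero. This gives the reduction, and (i).

For (ii), let $Y_f\to\A^2_\Q$ be defined by the equations of $\psi_f$. If $f$ has an integer zero, $Y_f$ acquires a section after a finite tower of extensions $A\to A[v]/(v^2-u)$, and such a tower is a covering for all four topologies. Conversely, each of these topologies is at most as fine as the qfh topology. So if $Y_f\to\A^2_\Q$ is a covering for one of them, the tautological $\C[[x,y]]^{+}$-point of $\A^2_\Q$ lifts to $Y_f$.
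\end{proof}

\section{Decidable quotients}\label{decidable}

In this section we show that the two ends of the chain $\T_{\et}\leq\dots\leq\T_h$ are decidable, and that Theorem \ref{undec}(ii) fails for the affine line. The arguments are combinations of classical results. For the use of approximation theorems in decision problems, compare \cite{BDLD}.

\begin{proposition}
The theories $\T_h$ and $\T_{\et}$ are decidable.
\end{proposition}

\begin{proof}
A coherent sequent is provable in $\T_h$ if and only if it holds in the valuation ring of every algebraically closed valued field, trivial valuations included. The first-order theories of algebraically closed fields and of algebraically closed non-trivially valued fields are decidable \cite{Ro}.

Let us turn to $\T_{\et}$. Over the theory of local rings, a finite disjunction of Diophantine formulae is equivalent to a single one, obtained by taking the product of the algebras which they present. So it suffices to decide, for a homomorphism $D\to B$ of finitely generated rings, whether $\Spec B\to\Spec D$ is an \'etale covering. The positive instances can be enumerated, by searching for a jointly surjective finite family of standard \'etale $D$-algebras receiving $D$-homomorphisms from $B$. We show that the negative instances can be enumerated as well.

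Since \'etale morphisms are open, we have a covering if and only if $B$ has a $D$-homomorphism to the strict henselization $D_\m^{\rm sh}$ for every maximal ideal $\m$. By Artin approximation \cite{Ar} and strong approximation \cite{PP}, a polynomial system is solvable in $D_\m^{\rm sh}$ if it is solvable modulo every power of $\m$. The rings $D/\m^n$ are finite. Therefore we have a negative instance if and only if there is a homomorphism from $D$ to a finite local ring $D'$ such that $B$ has no $D$-homomorphism to $D'^{\,\rm sh}$.

If $D'$ has residue field $\F_q$ and characteristic $p^n$, then $D'^{\,\rm sh}=D'\otimes_{W_n(\F_q)}W_n(\overline{\F}_q)$. Decompose $D'$ into cyclic $W_n(\F_q)$-modules and use Witt coordinates. This effectively transforms any polynomial system over $D'^{\,\rm sh}$ into one over $\overline{\F}_q$, whose solvability is decidable.
\end{proof}

\begin{proposition}
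Let $\psi(x)$ be a coherent formula with one free variable. If $\top\vdash_x\psi$ holds in all the $\Q$-algebras which are models of $\T_h$, then it holds in all the $\Q$-algebras which are models of $\T_{\rm W}$. Hence, for all the topologies between those of $\T_{\rm W}$ and $\T_h$, the coverings of $\A^1_\Q$ are the same, and they can be recognized by an algorithm.
\end{proposition}

\begin{proof}
Let $A$ be a $\Q$-algebra which is a model of $\T_{\rm W}$, and let $x\in A$. Note that if $A$ contains a field, then every simple algebraic extension of that field embeds in $A$ over it.

If $\bar x$ is transcendental, then $\Q(x)\subseteq A$. The formula $\psi(x)$ holds in an algebraic closure of $\Q(x)$, hence in a finite extension of $\Q(x)$, and hence in $A$.

Otherwise, embed $\overline\Q$ in $A$ and choose $\alpha\in\overline\Q$ such that $x-\alpha$ is not a unit. Let $A_n$ be the henselization of $\overline\Q[t^{1/n}]$ at the origin. The union of the $A_n$ is a model of $\T_h$, so $\psi(\alpha+t)$ holds in some $A_n$. Since $A$ is henselian, an $n$-th root of $x-\alpha$ defines a homomorphism $A_n\to A$ sending $\alpha+t$ to $x$. So $\psi(x)$ holds in $A$.

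The last assertion follows by completeness and by \cite{Ro}.
\end{proof}

\section{The fppf topology in positive characteristic}\label{charp}

The argument of section \ref{definition} is confined to characteristic zero, since in characteristic $p$ finite covers kill $H^1(\OO)$. In this section we use the connectedness and the depth of flat covers instead.

\begin{theorem}\label{thmp}
Let $p$ be a prime. No algorithm decides whether an affine morphism of finite type $Y\to\A^4_{\F_p}$ is an fppf covering. In particular, the theory obtained from $\T_{\rm fppf}$ by adding $p=0$ is undecidable.
\end{theorem}

We shall construct a formula $\Pol(t,x_0,x_1,x_2,z)$ which recognizes the elements $z$ of $\F_p[t]$. Throughout, $k=\F_{p^2}$ and $K$ is an algebraic closure of $\F_p(t)$.

\subsection{The formula $\Pol$}

Let $H$ be the group generated by the three transformations of order $p$
\[
g_1(\lambda,\mu)=(\lambda+1,\mu),\quad g_2(\lambda,\mu)=(\lambda+t\mu,\mu),\quad g_3(\lambda,\mu)=(\lambda,\mu+\lambda).
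\]
The translations in $H$ form a group which contains $(1,0)$ and is stable under the linear maps $g_2$ and $g_3$. It follows that the $H$-orbit of $(0,0)$ in $K^2$ is $\F_p[t]^2$.

Let $\PP$ and $\PP'$ be two projective lines over $k$, and let $o_1,\dots,o_5$ be distinct $k$-points of $\PP$. Let $\mathcal G\subseteq\OO_\PP[t,z,\lambda,\mu]$ be the sheaf of polynomials whose value at $o_i$ is $g_i$-invariant for $i=1,2,3$, and let $G$ be its relative spectrum. Locally on $\PP$, $\mathcal G$ contains all the invariants of one of the $g_i$. This has two consequences. First, the morphism
\[
\nu:\PP\times\A^4_{t,z,\lambda,\mu}\to G
\]
is finite, and $G$ is of finite type by the Artin--Tate lemma. Second, two points with values in a field which have the same image under $\nu$ have coordinates $(\lambda,\mu)$ in the same $H$-orbit.

The morphism $\nu$ is an isomorphism away from $o_1,o_2,o_3$. So we can define closed subschemes of $G$ by
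\[
G_1=\{o_4\}\times\{\lambda=0,\ \mu=0\},\qquad G_2=\{o_5\}\times\{\lambda=z,\ \mu=0\}.
\]
Let $\mathcal I_1$ and $\mathcal I_2$ be their ideals.

Choose an elliptic curve $E'$ over $k$ with a double cover $\pi:E'\to\PP'$. We have $\pi_*\OO=\OO\oplus\mathcal L$ with $\mathcal L\cong\OO(-2)$. For $i=1,2$, the sheaf $\OO\oplus(\mathcal L\boxtimes\mathcal I_i)$ on $\PP'\times G$ is a subalgebra of $\pi_*\OO\boxtimes\OO_G$. Let $V_i$ be its relative spectrum; away from $G_i$ it coincides with $E'\times G$. Let $V'$ be the fibre product of $V_1$ and $V_2$ over $\PP'\times G$.

Finally, fix a finite morphism $\PP'\times\PP\to\PP^2$ given by three sections of $\OO(3,1)$ without common zero. The scheme $W'=V'\times_{\PP^2}(\A^3\setminus0)$ is affine and of finite type over $\A^2_{t,z}\times(\A^3\setminus0)$. Let $B'$ be a $k[t,z,x_0,x_1,x_2]$-algebra given by Lemma \ref{extend}.

\begin{definition}
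$\Pol(t,\vec x,z)$ is the Diophantine formula which asserts the existence of a homomorphism from $B'$ with the given values on $t,x_0,x_1,x_2,z$.
\end{definition}

\subsection{Flat covers from chains of lines}

\begin{proposition}\label{yesp}
For each $z\in\F_p[t]$, the formula $\Pol(t,\vec x,z)$ holds in some non-zero finite free $\F_p[t,\vec x]$-algebra.
\end{proposition}

\begin{proof}
Choose $\ell_0=(0,0),\ell_1,\dots,\ell_n=(z,0)$ in $\F_p[t]^2$ such that $\ell_j$ is obtained from $\ell_{j-1}$ by a power of $g_{i_j}$, with consecutive indices $i_j$ distinct. Let $\Delta$ be the chain of copies $\Delta_0,\dots,\Delta_n$ of $\PP$ in which $\Delta_{j-1}$ and $\Delta_j$ are glued at $o_{i_j}$. It is finite and flat over $\PP$. Let $d_1$ be the point $o_4$ of $\Delta_0$, and $d_2$ the point $o_5$ of $\Delta_n$.

Evaluate $(\lambda,\mu)$ at $\ell_j$ on $\Delta_j$. By the definition of $\mathcal G$ these evaluations agree at the nodes, so they define a morphism $\Delta\times\A^1_t\to G$. It sends $d_i\times\A^1_t$ into $G_i$. Hence, if $\Sigma$ is the relative spectrum over $\PP'\times\Delta$ of
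\[
\bigl(\OO\oplus(\mathcal L\boxtimes\OO(-d_1))\bigr)\otimes\bigl(\OO\oplus(\mathcal L\boxtimes\OO(-d_2))\bigr),
\]
we obtain a morphism $\Sigma\times\A^1_t\to V'$ over $\PP^2$. This gives a homomorphism $B'\to C[t]$, where $C=\bigoplus_{j\in\Z}H^0(\Sigma,\OO(j))$ and $\OO(j)$ is pulled back from $\PP^2$.

It remains to see that $C$ is finite free over $k[\vec x]$. The direct image of $\OO_\Sigma$ on $\PP^2$ is a vector bundle. By Horrocks' splitting criterion \cite{Hor}, it suffices to prove that $H^1(\Sigma,\OO(j))=0$ for all $j$. On $\PP'\times\Delta$, the sheaf in question is the direct sum of the line bundles
\[
\OO_{\PP'}(3j-2\deg\delta)\boxtimes\OO_\Delta(j)(-\delta),\qquad \delta\in\{0,\ d_1,\ d_2,\ d_1+d_2\},
\]
where $\OO_\Delta(j)$ has degree $j$ on each component. We apply the K\"unneth formula. If $j<0$, or if $j=0$ and $\delta\neq0$, neither factor has a non-zero global section, $\Delta$ being reduced and connected. In the remaining cases neither factor has $H^1$. Indeed, the first has degree at least $-1$; the second has non-negative degree on each component of the chain, unless $n=0$, in which case it has degree at least $-1$.
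\end{proof}

\subsection{Solutions in flat covers}

Let $C$ be a finite flat local $K[[x_0,x_1,x_2]]$-algebra, with punctured spectrum $U$, and fix an embedding of $k$ in $K$. Since $C$ has depth three, $U$ is connected and $H^1(U,\OO)=0$.

The following lemma is a case of Bhatt's theorem on the non-existence of small Cohen--Macaulay algebras \cite{Bh}. We include a direct proof along the same lines.

\begin{lemma}\label{bhatt}
The natural morphism $U\to\PP^2$ does not factor through the finite morphism $E'\times\PP\to\PP'\times\PP\to\PP^2$.
\end{lemma}

\begin{proof}
Let $U'$ be the punctured spectrum of the completed section ring of $(E'\times\PP)_K$ for the pullback of $\OO_{\PP^2}(1)$. It is normal and integral, and it is the base change of $E'\times\PP\to\PP^2$ to the punctured spectrum of $K[[\vec x]]$. A factorization would give a finite morphism $U\to U'$. Its restriction $\rho:U_0\to U'$ to a reduced irreducible component of $U$ is dominant, of degree $d$, say.

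On any scheme, let $\Phi_n$ be the sheaf of multiplicative groups $1+s\OO[s]/(s^n)$. The map $\Phi_{n+1}\to\Phi_n$ is surjective on sections and has kernel $\OO$, so we have exact sequences
\[
0\to H^1(\OO)\to H^1(\Phi_{n+1})\to H^1(\Phi_n).
\]
By induction, $H^1(U,\Phi_n)=0$. Also by induction, $H^1(E'_K,\Phi_n)\to H^1(U',\Phi_n)$ is injective, because $H^1(E'_K,\OO)$ is the degree zero summand of $H^1(U',\OO)$.

Since $U'$ is normal, the norm of polynomials in $s$ defines a homomorphism $\rho_*\Phi_n\to\Phi_n$, whose composite with $\Phi_n\to\rho_*\Phi_n$ is the $d$-th power. So a class on $U'$ which dies on $U_0$ is killed by $d$. We conclude that $d$ kills $H^1(E'_K,\Phi_n)$ for all $n$. But this is the group of $K[s]/(s^n)$-points of $\Pic^0(E'_K)$ which reduce to the origin. As $[d]$ is an isogeny, it does not kill this group for large $n$.
\end{proof}

\begin{proposition}\label{nop}
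If $z\in C$ and $\Pol(t,\vec x,z)$ holds in $C$, then $\bar z\in\F_p[t]$.
\end{proposition}

\begin{proof}
The homomorphism $B'\to C$ sends $k$ into $K$, and we use this embedding. It gives a morphism $U\to V'$ over $\PP^2$, and hence a morphism $U\to G$. The image of the latter meets both $G_1$ and $G_2$: if it missed $G_i$, then $U\to V_i$ would yield a factorization excluded by Lemma \ref{bhatt}.

Let $C_\alpha$ be the normalizations of the irreducible components of $C$, and $U_\alpha$ their punctured spectra. Each $U_\alpha$ dominates $\PP^2$, so its generic point does not lie over any $o_i$. Since $U_\alpha$ is normal and $\nu$ is finite, $U_\alpha\to G$ lifts along $\nu$. The coordinates $(\lambda,\mu)$ of the lift form a pair $\ell_\alpha$ of elements of $\Gamma(U_\alpha,\OO)=C_\alpha$, with residue $\bar\ell_\alpha\in K^2$.

Suppose that two components $\alpha$ and $\beta$ pass through a point $\p$ of $U$. Extend $C\to C/\p$ to homomorphisms from $C_\alpha$ and from $C_\beta$ to $(C/\p)^+$, which is a local domain with residue field $K$. The two resulting points of $\PP\times\A^4$ with values in its fraction field have the same image in $G$. So the images of $\ell_\alpha$ and $\ell_\beta$ differ by an element of $H$, and therefore so do $\bar\ell_\alpha$ and $\bar\ell_\beta$. As $U$ is connected, all the $\bar\ell_\alpha$ lie in a single $H$-orbit.

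A component through a point mapping to $G_1$ has $\bar\ell_\alpha=(0,0)$, and a component through a point mapping to $G_2$ has $\bar\ell_\beta=(\bar z,0)$. Hence $(\bar z,0)\in\F_p[t]^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmp}]
Given a finite system of polynomial equations in $z_1,\dots,z_s$ with coefficients in $\F_p[t]$, let $Y\to\A^4_{t,\vec x}$ be defined by this system together with the equations of the formulae $\Pol(t,\vec x,z_i)$. If the system has a solution in $\F_p[t]$, then $Y$ has a section over the tensor product of the algebras given by Proposition \ref{yesp}, so it is an fppf covering. Conversely, if $Y\to\A^4$ is an fppf covering, it has a section over a finite flat local $K[[\vec x]]$-algebra. By Proposition \ref{nop}, the residues of the $z_i$ then form a solution in $\F_p[t]$. But the solvability of such systems in $\F_p[t]$ is undecidable, by a theorem of Denef \cite{De2}.
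\end{proof}

\begin{remark}
This proof uses flatness in an essential way, and it does not cover the whole interval of Theorem \ref{undec}. We do not know whether $\T_{\rm W}$, $\T_{\rm syn}$ or $\T_{\rm qfh}$ becomes decidable when a positive characteristic is fixed.
\end{remark}

\section{Some applications}

\subsection{Hilbert's tenth problem for algebraic functions}

Rumely \cite{Ru} proved that the solvability of polynomial equations in the ring $\Z^+$ of all algebraic integers is decidable. In dimension two and equal characteristic zero, the opposite is true.

\begin{corollary}
Let $D$ be a Noetherian domain containing $\Q$, and let $x,y\in D$ be such that some prime minimal over $(x,y)$ has height two. Then no algorithm decides whether a finite system of polynomial equations with coefficients in $\Z[x,y]$ has a solution in $D^+$. This applies to $\Q[x,y]^+$, $\C[x,y]^+$ and $\C[[x,y]]^+$, and to their analogues in more variables.
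\end{corollary}

\begin{proof}
If $f$ has an integer zero, then $\psi_f(x,y)$ holds in $D^+$ by Theorem \ref{equiv}(ii). Conversely, if $\psi_f(x,y)$ holds in $D^+$, it holds in a finite extension $D'$ of $D$. By going up and incomparability, $D'$ has a prime of height two which is minimal over $(x,y)$. Localizing at it gives condition (v) of Theorem \ref{equiv}.
\end{proof}

\subsection{Superheight}

The \emph{superheight} of an ideal $I$ in a Noetherian ring $B$, introduced by Hochster \cite{Ho} in connection with the homological conjectures, is the supremum of the heights of the proper ideals $IS$, where $S$ ranges over the Noetherian $B$-algebras.

\begin{corollary}
No algorithm decides whether an ideal with two given generators in a finitely generated $\Q$-algebra has superheight two.
\end{corollary}

\begin{proof}
Let $B_f$ be the $\Q[x,y]$-algebra presented by the equations of $\psi_f$. The ideal $(x,y)$ has superheight at most two by Krull's theorem. Equality holds if and only if $B_f$ maps to a two-dimensional Noetherian local ring with parameters $x,y$, which is condition (v) of Theorem \ref{equiv}.
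\end{proof}

\subsection{Complete curves}

\begin{corollary}
No algorithm decides whether a quasi-projective scheme over $\Q$ contains a complete curve over $\overline\Q$.
\end{corollary}

\begin{proof}
Let $V$ be as in section \ref{theta}. Given $f\in\Z[r_1,\dots,r_s]$, take $4s$ copies $V^{ij}$ of $V_\Q$, with $1\leq i\leq s$ and $0\leq j\leq3$, and form their fibre product over $E_\Q$ by means of $e_0$. Let $V_f$ be the closed subscheme defined by $f(r^{10},\dots,r^{s0})=0$ and by $r^{ij}=q_j^{i0}$ for $j=1,2,3$. It is quasi-projective, and computable from $f$.

If $f$ has an integer zero, the lifts $E\to V$ constructed in the proof of Proposition \ref{yes} give a section of $e_0:V_f\to E_\Q$.

Conversely, let $\Gamma$ be the normalization of a complete curve in $V_f$. The functions $r^{ij}$ and $\vec q^{\,ij}$ are constant on $\Gamma$. Since $V_f$ is affine over a power of $E_\Q$, the pair $(e_0,e_1^{ij})$ is non-constant on $\Gamma$ for some $i,j$. By Lemma \ref{curve}, $e_0$ is non-constant, so that lemma applies to every copy. As in the proof of Theorem \ref{int}(ii), the $r^{i0}$ are integers.
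\end{proof}

\subsection{Coverings in families}

Our last application shows that the property of being an fppf covering is very far from constructible in families.

\begin{corollary}
For every recursively enumerable set $S\subseteq\Z$ there is an affine morphism of finite type $Y\to\A^2_\Q\times\A^1_\Q$ such that, for $c\in\C$, the fibre $Y_c\to\A^2_\C$ is an fppf covering if and only if $c\in S$.
\end{corollary}

\begin{proof}
Write $S=\{n\mid(\exists\vec r\in\Z^s)\,f(n,\vec r\,)=0\}$. Define $Y$ by $f(c,\vec r\,)=0$ together with the equations of $\Int(x,y,c)$ and of the formulae $\Int(x,y,r_i)$. If $c\in S$, then $Y_c$ has a section over a tower of quadratic extensions, by Theorem \ref{int}(i). If $Y_c\to\A^2_\C$ is an fppf covering, it has a section over a finite flat local $\C[[x,y]]$-algebra, and $c\in S$ by Theorem \ref{int}(ii).
\end{proof}

\end{document}
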